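\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Incomparable Polish modules]{A short construction of incomparable Polish modules over subrings of $\mathbb Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Solecki that, for a subring $R$ of $\mathbb Q$, inclusion modulo finite sets on ${\mathcal P}({\mathbb N})$ is realized by continuous embeddability among uncountable Polish $R$-modules lying in $\mathbb R$. Our modules are the sets of convergence of explicit series, and the sum of each series is a complete group norm. One family of modules serves all the rings $R$.
\end{abstract}

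\maketitle

\section{Introduction}\label{S:1}

\subsection{The background for the theorem and an outline of its proof}
The subject of this note is the order of continuous embeddability on Polish modules, introduced by Frisch and Shinko \cite{FS}. Hu and Solecki \cite{HS} answered a question from \cite{FS} by showing that this order is complicated already below the real line. We prove their theorem by a simpler construction.

We begin with the definitions. Let $R$ be a subring of $\mathbb Q$. A {\bf Polish $R$-module} is an $R$-module with a Polish group topology in which multiplication by each element of $R$ is continuous. For two such modules, $M\sqsubseteq^R N$ means that there is a continuous {\bf $R$-embedding}, that is, a continuous $R$-linear injection, from $M$ to $N$.

Frisch and Shinko \cite{FS} found an uncountable Polish $\mathbb Q$-vector space $\ell^1({\mathbb Q})$ with the following property:

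\smallskip
\noindent {\em $\ell^1({\mathbb Q})\sqsubseteq^{\mathbb Q} M$ holds for every uncountable Polish $\mathbb Q$-vector space $M$.}
\smallskip

\noindent They asked in \cite[Problem~4.4]{FS} whether any space lies strictly between $\ell^1({\mathbb Q})$ and $\mathbb R$. The answer comes from the next theorem, which is \cite[Theorem~1.1]{HS}.

\begin{theorem}[Hu--Solecki]\label{T:main}
For every subring $R$ of $\mathbb Q$, there are uncountable Polish $R$-modules $V_x$ and maps $f_x\colon V_x\to{\mathbb R}$, indexed by $x\subseteq{\mathbb N}$, with the following properties.
\begin{enumerate}
\item[(i)] Each $f_x$ is a continuous $R$-embedding whose image is $F_\sigma$ in $\mathbb R$.

\item[(ii)] When $x\setminus y$ is finite, there is a continuous $R$-embedding $g\colon V_x\to V_y$ such that $f_x=f_y\circ g$.

\item[(iii)] When $x\setminus y$ is infinite, the only continuous $R$-linear map from $V_x$ to $V_y$ is the zero map.
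\end{enumerate}
\end{theorem}

The ring $\mathbb Z$ is left out in \cite{HS}. Including it costs nothing, since the case $R={\mathbb Q}$ implies all the others.

To recover the answer to the question, let $R={\mathbb Q}$, and let $x$ and $y$ be the sets of even and of odd numbers. The spaces $V_x$ and $V_y$ are incomparable, and both lie between $\ell^1({\mathbb Q})$ and $\mathbb R$. Hence both lie strictly between them.

The Borel form of the theorem, \cite[Corollary~1.2]{HS}, follows as it does in that paper.

\begin{corollary}\label{C:borel}
For every subring $R$ of $\mathbb Q$, there are uncountable $F_\sigma$ $R$-submodules $F_x$ of $\mathbb R$, indexed by $x\subseteq {\mathbb N}$, such that
\begin{enumerate}
\item[(i)] $F_x\subseteq F_y$ when $x\setminus y$ is finite;

\item[(ii)] the only Borel $R$-linear map $F_x\to F_y$ is zero when $x\setminus y$ is infinite.
\end{enumerate}
\end{corollary}

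\begin{proof}[Proof of Corollary~\ref{C:borel} from Theorem~\ref{T:main}]
Put $F_x=f_x(V_x)$. Only (ii) needs an argument. A continuous injection between Polish spaces is a Borel isomorphism onto its image \cite[Corollary~15.2]{Ke}, and a Borel homomorphism between Polish groups is continuous \cite[Theorem~9.10]{Ke}. So, if $f\colon F_x\to F_y$ is Borel and $R$-linear, then $f_y^{-1}\circ f\circ f_x$ is continuous, and Theorem~\ref{T:main}(iii) applies to it.
\end{proof}

The modules of \cite{HS}, which build on \cite{So}, consist of the reals whose digits in a mixed radix expansion change only on a set belonging to a given analytic P-ideal. Working with them involves following digits through sums and quotients, metrizing a function that satisfies only a weak triangle inequality, and a further digit construction to rule out homomorphisms. We use instead spaces of the form
\[
\Big\{ t\in{\mathbb R} \;\Big|\; \sum_{n\in A}\nu(q_nt)<\infty\Big\},
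\]
where $A\subseteq{\mathbb N}$, $(q_n)$ is a rapidly growing sequence of integers, and $\nu$ is a continuous subadditive function. The module structure and the complete metric are read off from this formula. The set $A$ is detected by a single sequence: $1/q_k$ tends to $0$ along the complement of $A$. Apart from the Baire category theorem, the proof of Theorem~\ref{T:main} uses only elementary estimates. We do not reprove the general results of \cite{HS} on modules associated with ideals, as they are not needed.

Two ingredients are taken from earlier work. First, Aaronson and Nadkarni \cite{AN} considered the groups of points $z$ of the unit circle with $\sum_n|1-z^{q_n}|^p<\infty$, where $q_n\mid q_{n+1}$ and $\sum_n q_n/q_{n+1}<\infty$. They showed that these groups are Polish and that the roots of unity of order dividing some $q_n$ are dense in them; see also \cite[Section~1]{Ga}, and \cite{Le} for recent work on related groups. Section~\ref{S:2} adapts their construction. To obtain divisible groups, we replace the distance on the circle by $\nu$, which comes from a natural invariant metric on the solenoid $\varprojlim {\mathbb R}/m{\mathbb Z}$. Second, the idea of using a dense set of rationals to determine a homomorphism from its value at $1$ is that of \cite[Lemma~3.4]{HS}.

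We define the spaces in Section~\ref{S:2}, compare them in Section~\ref{S:3}, and deduce Theorem~\ref{T:main} in Section~\ref{S:4}.

\subsection{Conventions}
We write ${\mathbb N}=\{1,2,\dots\}$. A set is $F_\sigma$ when it is the union of countably many closed sets. For $t\in{\mathbb R}$, we let
\[
d(t)=\min_{j\in{\mathbb Z}}|t-j|.
\]
The function $d$ is even and subadditive, and $d(t)\leq\min(|t|,1)$.

\section{A class of Polish vector spaces}\label{S:2}

In this section, we associate a Polish $\mathbb Q$-vector space with each infinite subset of $\mathbb N$.

\subsection{The function $\nu$ and the sequence $(q_n)$}
For $t\in{\mathbb R}$, define
\[
\nu(t)=\sup_{m\in{\mathbb N}}\frac{d(t/m)}{m}.
\]

\begin{lemma}\label{L:nu}
\begin{enumerate}
\item[(i)] The function $\nu$ is even, subadditive, and continuous, and $d(t)\leq\nu(t)\leq|t|$.

\item[(ii)] $\nu(at/b)\leq |a|\,b\,\nu(t)$ for $a\in{\mathbb Z}$ and $b\in{\mathbb N}$.

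\item[(iii)] If $M\in{\mathbb N}$ and $t$ is an integer multiple of $M!$, then $\nu(t)\leq 1/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each function $t\mapsto d(t/m)/m$ is even, subadditive, and bounded by $|t|$, so the same is true of $\nu$. It follows that $|\nu(s)-\nu(t)|\leq\nu(s-t)\leq|s-t|$. Taking $m=1$ gives $d(t)\leq\nu(t)$.

(ii) By (i), we may assume that $a=1$. For every $m$,
\[
\frac{d(t/(bm))}{m}=b\,\frac{d(t/(bm))}{bm}\leq b\,\nu(t).
\]

(iii) The terms of the supremum with $m\leq M$ vanish, and the others are at most $1/M$.
\end{proof}

Next, put
\[
q_0=1\quad\hbox{and}\quad q_n=(2^n)!\;q_{n-1}\ \hbox{ for }n\in{\mathbb N}.
\]
We need one estimate for the initial segments of the series $\sum_n\nu(q_nt)$ and one for its tails.

\begin{lemma}\label{L:est}
Let $k\geq 0$ be an integer.
\begin{enumerate}
\item[(i)] $|t|+\sum_{1\leq n\leq k}\nu(q_nt)\leq 2q_k|t|$ for all $t\in{\mathbb R}$.

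\item[(ii)] $\sum_{n>k}\nu(q_nr)\leq 2^{-k}$ whenever $q_kr\in{\mathbb Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The left side is at most $(q_0+\cdots+q_k)|t|$, and $q_n\geq 2q_{n-1}$ for all $n\in{\mathbb N}$.

(ii) For $n>k$, the number $q_{n-1}r$ is an integer, so $q_nr$ is an integer multiple of $(2^n)!$. Lemma~\ref{L:nu}(iii) gives $\nu(q_nr)\leq 2^{-n}$.
\end{proof}

\subsection{The vector space associated with a set of natural numbers}
For an infinite set $A\subseteq{\mathbb N}$, define
\[
\|t\|_A=|t|+\sum_{n\in A}\nu(q_nt)\quad\hbox{and}\quad W_A=\{t\in{\mathbb R}\mid \|t\|_A<\infty\}.
\]

\begin{theorem}\label{T:pol}
With the metric $\|s-t\|_A$, the set $W_A$ is a Polish $\mathbb Q$-vector space containing $\mathbb Q$ as a dense subset. It is $F_\sigma$ in $\mathbb R$, and the inclusion $W_A\to{\mathbb R}$ is continuous.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:nu}, the function $\|\cdot\|_A$ is even and subadditive, vanishes at $0$, and satisfies
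\[
|t|\leq\|t\|_A\quad\hbox{and}\quad \|at/b\|_A\leq|a|\,b\,\|t\|_A
\]
for $t\in W_A$, $a\in{\mathbb Z}$, and $b\in{\mathbb N}$. So $W_A$ is a $\mathbb Q$-subspace of $\mathbb R$, and $\|s-t\|_A$ is a translation invariant metric on it. Addition, multiplication by each rational, and the inclusion into $\mathbb R$ are continuous for this metric.

As a sum of non-negative continuous functions, $\|\cdot\|_A\colon{\mathbb R}\to[0,\infty]$ is lower semicontinuous. Thus $W_A$ is the union of the closed sets $\{t\in{\mathbb R}\mid\|t\|_A\leq j\}$, $j\in{\mathbb N}$. Semicontinuity also yields completeness. Indeed, a Cauchy sequence $(t_i)$ in $W_A$ has a limit $t$ in $\mathbb R$, and
\[
\|t-t_i\|_A\leq\liminf_{j\to\infty}\|t_j-t_i\|_A\to 0\quad\hbox{as }i\to\infty.
\]
Hence $t\in W_A$ and $t_i\to t$ in $W_A$.

If $r$ is rational, then $q_kr\in{\mathbb Z}$ for some $k$, so $r\in W_A$ by Lemma~\ref{L:est}(ii). To prove density, and with it separability, let $t\in W_A$ and $k\in A$. Choose $r\in{\mathbb Q}$ so that $q_kr$ is an integer nearest to $q_kt$. Then
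\[
q_k|t-r|=d(q_kt)\leq\nu(q_kt).
\]
In $\|t-r\|_A$, we bound $|t-r|$ together with the terms with $n\leq k$ by Lemma~\ref{L:est}(i). We bound the terms with $n>k$ by subadditivity and Lemma~\ref{L:est}(ii). The result is
\[
\|t-r\|_A\leq 2\nu(q_kt)+\sum_{n\in A,\,n>k}\nu(q_nt)+2^{-k}.
\]
Since $\sum_{n\in A}\nu(q_nt)$ converges, the right side tends to $0$ as $k\to\infty$ in $A$.
\end{proof}

\begin{lemma}\label{L:null}
If $k\in{\mathbb N}\setminus A$, then $\|1/q_k\|_A\leq 3\cdot 2^{-k}$. Consequently, $W_A$ is uncountable when ${\mathbb N}\setminus A$ is infinite.
\end{lemma}

\begin{proof}
The term with $n=k$ is absent from $\|1/q_k\|_A$. So Lemma~\ref{L:est}(i) for $k-1$ and Lemma~\ref{L:est}(ii) for $k$ give
\[
\|1/q_k\|_A\leq \frac{2q_{k-1}}{q_k}+2^{-k}\leq 3\cdot 2^{-k}.
\]
If ${\mathbb N}\setminus A$ is infinite, this shows that $0$ is not isolated in $W_A$. By translation, no point is isolated, and $W_A$ is uncountable by the Baire category theorem.
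\end{proof}

\section{Inclusions and homomorphisms among the spaces}\label{S:3}

Throughout this section, $A$ and $B$ are infinite subsets of $\mathbb N$.

\begin{proposition}\label{P:incl}
If $B\setminus A$ is finite, then $W_A\subseteq W_B$ and the inclusion map is continuous.
\end{proposition}

\begin{proof}
Since $\nu(q_nt)\leq q_n|t|\leq q_n\|t\|_A$, we have $\|t\|_B\leq\big(1+\sum_{n\in B\setminus A}q_n\big)\|t\|_A$.
\end{proof}

\begin{theorem}\label{T:hom}
If $B\setminus A$ is infinite, then every continuous additive map $f\colon W_A\to W_B$ is zero.
\end{theorem}

\begin{proof}
Let $c=f(1)\in{\mathbb R}$. Additivity gives $f(r)=cr$ for all $r\in{\mathbb Q}$. For $k\in B$, keeping only the term with $n=k$ in the definition of $\|\cdot\|_B$, we get
\[
\nu(c)\leq\|c/q_k\|_B=\|f(1/q_k)\|_B.
\]
Let $k\to\infty$ in $B\setminus A$. By Lemma~\ref{L:null}, $1/q_k\to 0$ in $W_A$, so the right side tends to $0$. Therefore $\nu(c)=0$. This says that $c/m$ is an integer for every $m\in{\mathbb N}$, so $c=0$. Thus $f$ vanishes on $\mathbb Q$, which is dense in $W_A$ by Theorem~\ref{T:pol}.
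\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:4}

For $x\subseteq{\mathbb N}$, let
\[
A(x)=\{3k\mid k\in{\mathbb N}\setminus x\}\cup\{3k+1\mid k\in{\mathbb N}\}.
\]
This set and its complement in $\mathbb N$ are infinite, and
\begin{equation}\label{E:diff}
A(y)\setminus A(x)=\{3k\mid k\in x\setminus y\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $V_x$ be $W_{A(x)}$ with scalars restricted to $R$, and let $f_x$ be its inclusion into $\mathbb R$. By Theorem~\ref{T:pol} and Lemma~\ref{L:null}, $V_x$ is an uncountable Polish $R$-module and (i) holds. If $x\setminus y$ is finite, then \eqref{E:diff} and Proposition~\ref{P:incl} give (ii), with $g$ the inclusion map. If $x\setminus y$ is infinite, then \eqref{E:diff} and Theorem~\ref{T:hom} give (iii), because $R$-linear maps are additive.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AN} J.\;Aaronson, M.\;Nadkarni, {\em $L_\infty$ eigenvalues and $L_2$ spectra of non-singular transformations}, Proc.\;London Math.\;Soc.\;(3) 55 (1987), 538--570.

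\bibitem{FS} J.\;Frisch, F.\;Shinko, {\em A dichotomy for Polish modules}, Israel J.\;Math. (2023); arXiv:2009.05855.

\bibitem{Ga} S.\;S.\;Gabriyelyan, {\em Groups of quasi-invariance and the Pontryagin duality}, arXiv:0812.1671.

\bibitem{HS} D.\;Hu, S.\;Solecki, {\em Polish modules over subrings of $\mathbb Q$}, arXiv:2210.07989.

\bibitem{Ke} A.\;S.\;Kechris, {\em Classical Descriptive Set Theory}, Graduate Texts in Mathematics, 156, Springer-Verlag, 1995.

\bibitem{Le} P.\;Leonetti, {\em Complexity and Polishability of characterized subgroups on the unit circle}, arXiv:2608.23801.

\bibitem{So} S.\;Solecki, {\em Local inverses of Borel homomorphisms and analytic P-ideals}, Abstr.\;Appl.\;Anal. 2005, no.\;3, 207--220.

\end{thebibliography}
\end{document}
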